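# Dirac fields with a timelike boundary: propagation of singularities and the existence problem for Hadamard states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Dirac operators on an arbitrary globally hyperbolic spacetime with timelike boundary, with an arbitrary self-adjoint local boundary condition. We determine exactly where solutions can be singular and prove that singularities travel along rays, which may include surface waves. For the MIT bag condition, and every other Lorentz-invariant condition, we prove the full Melrose–Sjöstrand propagation theorem. We then give a necessary and sufficient condition for the existence of Hadamard states. For the MIT condition pure Hadamard states always exist. On the other hand, there is a smooth self-adjoint local boundary condition outside a ball in Minkowski space for which no state is Hadamard, even away from the boundary.

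## 1. Introduction

### 1.1. What was known

Große and Murro [GM] proved well-posedness of the Cauchy problem for the Dirac operator with MIT boundary condition, and asked how singularities behave when they hit the boundary. Ginoux and Murro [GiM] proved well-posedness for Friedrichs systems with admissible local boundary conditions. The best results on singularities and states that I know are the following.

* Drago, Ginoux and Murro [DGM] obtained Hadamard states for the MIT condition, *assuming* that singularities propagate along generalized broken bicharacteristics. They left this assumption open.
* For the Klein–Gordon field, Contini and Strohmaier [CS] constructed pure Hadamard states for the Dirichlet condition. Costeri, Dappiaggi and Juárez-Aubry [CDJ] treated Robin conditions under convexity and finite-reflection hypotheses.
* For scalar equations the sharp propagation theorem is due to Melrose and Sjöstrand [MS]. For systems, Taylor [T1, T2] treated transversal reflection and certain grazing problems, and Ivrii [I] developed microlocal energy estimates for dissipative symmetric systems. Vasy [V] treated differential forms, with rays that are allowed to stick to the boundary at diffractive points.

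### 1.2. Setting

Let $(M,g)$ be globally hyperbolic with timelike boundary, of signature $(-,+,\dots,+)$. By [AFS], $M=\mathbb R_t\times\Sigma$ with spacelike Cauchy slices $\Sigma_t$ orthogonal to $\partial_t$.

Let $S\to M$ be a complex bundle with a nondegenerate Hermitian form $\langle\cdot,\cdot\rangle$. Let $D$ be a formally self-adjoint first-order operator whose principal symbol satisfies
$$\gamma(\zeta)^2=-p(\zeta),\quad p(\zeta)=g^{-1}(\zeta,\zeta),\qquad \langle\gamma(dt)v,v\rangle>0\quad(v\ne0).$$
Masses and gauge potentials are allowed. Let $\nu$ be the inward unit conormal, and identify $T^*\partial M$ with $\nu^\perp$.

A *self-adjoint local boundary condition* is a smooth subbundle $L\subset S|_{\partial M}$ that equals its own orthogonal for the form $\langle\gamma(\nu)\cdot,\cdot\rangle$. Fix one. We call $L$ *Lorentz invariant* if
$$\gamma(\eta)\gamma(\eta')L\subset L\qquad\text{for all }\eta,\eta'\in T_y^*\partial M,\ y\in\partial M .$$
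The MIT conditions $L=\ker(\gamma(\nu)\mp i)$ and the chiral bag conditions are examples.

**Phase space.** In boundary normal coordinates $(x,y)$, $x\ge0$, we have $\nu=dx$ and
$$p=\xi^2-r(z),\qquad z=(x,y,\eta).$$
Put $X=(T^*\mathring M\setminus0)\sqcup(T^*\partial M\setminus0)$. Points of $X$ tend to a boundary point when their coordinates $z$ do. A boundary point is *hyperbolic*, *glancing* or *elliptic* as $r>0$, $r=0$ or $r<0$. A glancing point is *diffractive* if $\partial_xr>0$.

Let $\mathcal N=\mathcal N^+\sqcup\mathcal N^-$ consist of the interior null covectors and the hyperbolic and glancing points, divided by the sign of $\zeta(\partial_t)$. For an elliptic point $\rho=(y,\eta)$ put
$$\kappa=\sqrt{-r},\qquad K_\rho=L_y\cap\ker\gamma(\eta+i\kappa\nu).$$
The *edge set* is $\mathcal E=\{\rho\text{ elliptic}:K_\rho\neq0\}$. The *characteristic set* $\mathcal C=\mathcal N\cup\mathcal E$ is closed and conic.

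**Wavefront set.** We consider distributions $u$ such that $u$ and $Du$ lie, near each boundary point, in some $L^2_xH^{-k}_y$. Such $u$ have a trace. Every extendible $u$ with $Du$ smooth is of this kind [H, Appendix B].

For $q(z)\in C_c^\infty$ let $\operatorname{Op}(q)=q^w(x,y,hD_y)$, with cutoffs in the chart understood. We say that $u$ *is $O(h^s)$ at $z_0$* if $\|\operatorname{Op}(q)u\|_{L^2}=O(h^s)$ for all $q$ supported in some neighbourhood of $z_0$. At an interior covector we make the same definition with full symbols. *Regular* means $O(h^\infty)$.

Let $\operatorname{WF}(u)\subset X$ be the set of non-regular points. When $Du$ is smooth this is the usual $\operatorname{WF}_b(u)$ of [MS] and [H, §18.3]. It is then empty exactly when $u$ is smooth up to the boundary.

**Rays.** For $\rho\in\mathcal N$ near the boundary, let $\mathcal V(\rho)$ be the convex hull of the $z$-components of $H_p/H_pt$ at the one or two null covectors representing $\rho$. At a glancing point this is a single vector, the gliding vector.

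For $\rho\in\mathcal E$, extend $0\neq v\in K_\rho$ to a section of $L$, and put $j_v(y,\eta)=\langle\gamma(\eta)v,v\rangle$. Let $\mathcal V(\rho)$ be the convex hull of the vectors $H_{j_v}/H_{j_v}t$, with zero $x$-component. They do not depend on the extension, because $\gamma(\eta)v=-i\kappa\gamma(\nu)v$ is orthogonal to $L$. Thus surface waves move with their Dirac current. For $\rho\notin\mathcal C$ put $\mathcal V(\rho)=\emptyset$.

A *ray* is a continuous curve $\rho(t)$ in $\mathcal C$, parametrized by $t$, such that:

1. near an interior or hyperbolic point it is a null bicharacteristic, reflected at the boundary;
2. if $\rho(t_0)$ is a glancing or edge point, the distance from $(z(t)-z(t_0))/(t-t_0)$ to $\mathcal V(\rho(t_0))$ tends to $0$ as $t\to t_0$.

A *Melrose–Sjöstrand ray* is a ray in $\mathcal N$ that is also a null bicharacteristic near each diffractive point. These are the generalized bicharacteristics of [MS].

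**States.** Let $\mathcal H$ be the Hilbert space of solutions of $D\psi=0$, $\psi|_{\partial M}\in L$, with $L^2$ Cauchy data (see §2). Let $\iota:\mathcal H\to L^2_{\rm loc}$ be the inclusion.

A state on the CAR algebra of $\mathcal H$ has covariances $c^\pm\ge0$ with $c^++c^-=1$. Its two-point functions are $\Lambda^\pm=\iota c^\pm\iota^*$. Every such pair $c^\pm$ defines a quasifree state, which is pure if the $c^\pm$ are projections.

We use an operator wavefront set, following Wrochna [W]: $(\rho,\rho')\notin\operatorname{WF}'(\Lambda)$ means that
$$\|\operatorname{Op}_h(q)\,\Lambda\operatorname{Op}_{h'}(q')^*\|=O((hh')^\infty)$$
for all symbols and cutoffs supported sufficiently near $\rho$ and $\rho'$.

A state is *Hadamard* if $\operatorname{WF}'(\Lambda^\pm)\subset\mathcal N^\pm\times\mathcal N^\pm$. It is *generalized Hadamard* if $\operatorname{WF}'(\Lambda^\pm)\subset\Gamma^\pm\times\Gamma^\pm$ for some disjoint closed conic sets $\Gamma^\pm\supset\mathcal N^\pm$.

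### 1.3. Results

We assume no convexity, stationarity, bounded geometry, or ellipticity of the boundary condition.

**Theorem A.** *Let $L$ be any self-adjoint local boundary condition, and let $u|_{\partial M}\in L$.*

1. *$\operatorname{WF}(u)\subset\mathcal C\cup\operatorname{WF}(Du)$.*
2. *Each point of $\operatorname{WF}(u)\setminus\operatorname{WF}(Du)$ lies on a ray contained in $\operatorname{WF}(u)$. In each time direction this ray either exists forever or converges to a point of $\operatorname{WF}(Du)$.*
3. *$\operatorname{WF}(\psi)=\mathcal C$ for a residual set of $\psi\in\mathcal H$.*

**Theorem B.** *The set $\mathcal E$ is empty if and only if $L$ is Lorentz invariant. In that case, if $Du$ is smooth and $u|_{\partial M}\in L$, then $\operatorname{WF}(u)$ is a union of Melrose–Sjöstrand rays defined for all time.*

Theorem B proves the hypothesis of [DGM] in a stronger form, since these rays cannot creep along the boundary at diffractive points.

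A *splitting* is a decomposition $\mathcal C=\mathcal C^+\sqcup\mathcal C^-$ into closed conic sets with $\mathcal C^\pm\supset\mathcal N^\pm$. Let $\mathcal R$ be the closure of the set of pairs $(\rho,\rho')$ such that $\rho$ and a positive multiple of $\rho'$ lie on one ray. If $L$ is Lorentz invariant, use only Melrose–Sjöstrand rays here.

**Theorem C.**

1. *A Hadamard state exists if and only if $L$ is Lorentz invariant.*
2. *A generalized Hadamard state exists if and only if $\mathcal C$ has a splitting.*
3. *For every splitting there is a pure quasifree state with*
$$\operatorname{WF}'(\Lambda^\pm)\subset\mathcal R\cap(\mathcal C^\pm\times\mathcal C^\pm).\tag{1.1}$$
*Equality holds if $L$ is Lorentz invariant and no null geodesic has infinite-order contact with $\partial M$.*

For example, the Shapiro–Lopatinski condition on the slices says that $\eta(\partial_t)\neq0$ on $\mathcal E$. The sign of $\zeta(\partial_t)$ then gives a splitting. Without a splitting, the obstruction can be visible in the bulk.

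**Theorem D.** *Let $M$ be the exterior of a static ball in Minkowski space of dimension at least $3$, and let $D$ be the usual Dirac operator. There is a smooth self-adjoint local boundary condition, equal to one of the two MIT conditions for $|t|\geq1$, for which no state satisfies the Hadamard condition [R] in the interior of $M$.*

We use the standard semiclassical calculus, including the classes $S_\delta$ and the sharp Gårding inequality for systems [Z], [H, §18.6].

## 2. Preliminaries

### Evolution

Write $d\mathrm{vol}=dt\,d\mu_t$ and $(\psi,\varphi)_t=\int_{\Sigma_t}\langle\gamma(dt)\psi,\varphi\rangle\,d\mu_t$. Give $L^2(M)$ the product $\int(\cdot,\cdot)_t\,dt$.

By [GM] and [GiM, Theorem 1.2], smooth data compactly supported in the interior of a slice have a unique smooth, spatially compactly supported solution with boundary values in $L$. By Green's formula, the product of two such solutions is independent of $t$. Hence the evolution extends to unitary maps $U(t,s)$, and this defines $\mathcal H$.

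For $f\in L^2(M)$ supported in a bounded time interval put
$$Gf=\int U(\cdot,s)f(s)\,ds=\iota\iota^*f,\qquad G_+f(t)=\int_{s<t}U(t,s)f(s)\,ds .$$
Green's formula and density show that $DG_+f=-i\gamma(dt)f$ and that $G_+f$ has trace in $L$. Moreover $G_+f$ vanishes before $\operatorname{supp}f$ and equals $Gf$ after it.

### Local form

In a boundary chart choose a unit timelike covector field $e\perp dx$, in the same cone as $dt$. The product $(v,w)=\langle\gamma(e)v,w\rangle$ is positive definite. The matrices
$$J=\gamma(e)\gamma(dx),\qquad A(z)=\gamma(e)\gamma(\eta)$$
are Hermitian for it, with $J^2=1$ and $JL=L^\perp$.

Thus $L$ is the graph of a unitary map between the eigenspaces of $J$ (compare [GUV]). We may therefore choose an orthonormal frame in which both $J$ and $L$ are constant. Then
$$P:=h\gamma(e)D=JhD_x+\operatorname{Op}(A)+hB(x,y),\qquad a:=-JA,\quad a^2=r. \tag{2.1}$$
In this frame, scalar tangential operators preserve the boundary condition.

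**Lemma 1.** *There are no edge points over $y\in\partial M$ if and only if $L$ is Lorentz invariant at $y$.*

*Proof.* Let $\hat\eta\perp e$ be a unit tangential covector. Then $\alpha=\gamma(e)\gamma(\hat\eta)$ is a Hermitian involution anticommuting with $J$. In a suitable basis
$$J=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad \alpha=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad L=\{(w,Tw)\},$$
with $T$ unitary. For $\eta=\tau e+k\hat\eta$ with $\kappa=\sqrt{k^2-\tau^2}>0$, we find
$$(w,Tw)\in K_{(y,\eta)}\iff Tw=-\frac{\tau+i\kappa}{k}\,w. \tag{2.2}$$
These eigenvalues range over all non-real numbers of modulus one. So the plane spanned by $e$ and $\hat\eta$ contains no edge point exactly when $T^2=1$, that is, when $\alpha L\subset L$. The matrices $\alpha$ generate the even tangential Clifford algebra. ∎

For $\rho\in\mathcal N$ let $K_\rho$ be the union of the spaces $\ker\gamma(\zeta)$ over the null covectors $\zeta$ representing $\rho$. For a constant vector $v\ne0$ put
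$$V_v=(Jv,v)\,\partial_x+H_{(Av,v)},$$
where the Hamilton field is taken in $(y,\eta)$. Its spacetime component is the Dirac current of $v$. This current is causal, and $V_vt>0$. We claim that
$$\mathcal V(\rho)=\operatorname{conv}\{V_v/V_vt:\ 0\neq v\in K_\rho\}. \tag{2.3}$$

At edge points this is the definition, since $(Jv,v)=0$ on $L$. Near a null covector, the eigenvalue $\lambda$ of $J\xi+A$ that vanishes on the light cone has constant multiplicity and is a nonvanishing multiple of $p$. For $v$ in the kernel, first-order perturbation theory gives $d((J\xi+A)v,v)=|v|^2d\lambda$. This proves (2.3).

The set $\{(\rho,v):v\in K_\rho,\ |v|=1\}$ is closed. Hence **$\mathcal V$ is upper semicontinuous**, including where edge points accumulate at glancing points.

The next lemma collects standard facts.

**Lemma 2.** *Suppose $Du$ is regular at the points concerned and $u|_{\partial M}\in L$.*

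(a) *For $x>0$ and $s\le\infty$, $u$ is $O(h^s)$ at $z$ if and only if it is $O(h^s)$ at all null covectors $(z,\xi)$.*

(b) *In the interior, $u$ is regular off $\mathcal N$. Regularity propagates along null bicharacteristics, and so does the property of being $O(h^s)$ for every finite $s$.*

(c) *If a hyperbolic point lies in $\operatorname{WF}(u)$, so do both adjacent half-bicharacteristics.*

*Proof.* (a) One direction is composition of operators. For the other, split a tangential symbol by a cutoff in $\xi$ around the real roots of $\xi^2=r$. Away from them $J\xi+A$ has an inverse of size $\langle\xi\rangle^{-1}$, so the elliptic parametrix applies.

(b) This is interior propagation of smooth and Sobolev regularity for the principally scalar operator $D^2$; see [De].

(c) On the eigenspaces $E_\pm=\ker(a\mp\sqrt r)$ we have $A=\mp\sqrt r\,J$. Since $\eta$ is timelike, $A$ is definite. So $J$ is definite on each $E_\pm$, and each $E_\pm$ is complementary to $L$.

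Taylor's decoupling [T1] transforms (2.1), microlocally and modulo $O(h^\infty)$, into two evolution equations in $x$ for components $u_\pm$. Their principal symbols $\xi\mp\sqrt r$ are real and scalar. By Egorov's theorem, regularity on one half-bicharacteristic gives regularity of the corresponding component up to $x=0$. The boundary condition expresses the trace of the other component through this one, so it is regular too. ∎

## 3. An extremum principle

The next proposition is an energy estimate of the type introduced by Ivrii [I]. It holds at glancing and edge points for every $L$.

**Proposition 3.** *Let $\rho\in\operatorname{WF}(u)\setminus\operatorname{WF}(Du)$ lie in a boundary chart. If a smooth real function $\phi(z)$, restricted to $\operatorname{WF}(u)$, has a local minimum at $\rho$, then $V\phi=0$ for some $V\in\mathcal V(\rho)$.*

Taking $\phi$ constant gives $\mathcal V(\rho)\neq\emptyset$. Together with Lemma 2(b), this proves Theorem A(1).

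*Proof.* At interior points use Lemma 2(b). At hyperbolic points, Lemma 2(c) shows that the incoming derivative of $\phi$ is $\le0$ and the outgoing one is $\ge0$, so some convex combination vanishes.

Now let $\rho$ be a boundary point with $r\le0$, and put $z_0=z(\rho)$. Suppose $V\phi\ne0$ on $\mathcal V(\rho)$. We show that $u$ is regular at $\rho$. Put
$$\omega=|z-z_0|^2,\qquad\tilde\phi=\phi-\phi(z_0)+\omega,\qquad Y=J\partial_x\tilde\phi+\{A,\tilde\phi\}.$$
A subscript $0$ denotes the value at $z_0$. Since $(Y_0v,v)=V_v\phi$, formula (2.3) and convexity show that $Y_0$ is definite on $K_\rho$.

*Step 1: a half-line inequality.* Let $P_0=JD_x+A_0$. We claim that, for one choice of sign,
$$\pm(Y_0w,w)+C\|P_0w\|^2\ge c\|w\|^2,\qquad w\in H^1(\mathbb R_+),\ w(0)\in L. \tag{3.1}$$

If $r<0$, then $a_0$ has no real eigenvalue. So $P_0:H^1\to L^2$ is onto, with finite-dimensional kernel. It remains Fredholm after the boundary condition is imposed, and its kernel is then $\{e^{-\kappa x}v:v\in K_\rho\}$. The distance from $w$ to this kernel is at most $C\|P_0w\|$, which gives (3.1).

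If $r=0$, then $a_0^2=0$, so
$$w(x+T)=(1+iTa_0)w(x)+i\int_0^T(1+i(T-s)a_0)JP_0w(x+s)\,ds .$$
Hence $\|a_0w\|\le2T^{-1}\|w\|+C_T\|P_0w\|$ for every $T>0$. Since $K_\rho=\ker a_0$, taking $T$ large gives (3.1).

By scaling in $x$ and integrating in $y$, (3.1) also holds on the half-space with $P_0=JhD_x+A_0$.

*Step 2: a commutator.* For small $\epsilon>0$ let $Z=\{\omega\le3\epsilon,\ \tilde\phi<\epsilon\}$. On $Z\cap\{\omega\ge2\epsilon\}$ we have $\phi<\phi(z_0)$, so $u$ is regular there by Lemma 2(a).

Suppose $u$ is $O(h^m)$ at every point of $Z$; this holds for some $m$. Let $\chi(\tau)=e^{-1/\tau}$ for $\tau>0$ and $\chi(\tau)=0$ otherwise. Let $\beta$ be a cutoff supported in $\{\omega\le3\epsilon\}$ and equal to $1$ on $\{\omega\le2\epsilon\}$. For $0<s<\epsilon$ put
$$\tau=s-\tilde\phi,\qquad q=\beta\sqrt{\chi'(\tau)},\qquad b=\beta^2\chi(\tau)=\tau^2q^2 .$$
Let $\tilde u$ be $h^{-m}u$, tangentially microlocalized to a small neighbourhood of $\operatorname{supp}b$. Put $w=\operatorname{Op}(q)\tilde u$.

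The operator $P-hB$ is symmetric on sections satisfying the boundary condition, which $\operatorname{Op}(b)$ preserves. So the pairing $\frac ih([P-hB,\operatorname{Op}(b)]\tilde u,\tilde u)$ can be evaluated by the equation, with no boundary term. Terms containing $d\beta$ are $O(h^\infty)$. We obtain
$$\big(\operatorname{Op}(q^2(Y+\tau^2B_1))\tilde u,\tilde u\big)=O(h),$$
with a fixed Hermitian matrix function $B_1$.

On $\operatorname{supp}q$, the matrices $Y+\tau^2B_1-Y_0$ and $A-A_0$ are $O(\sqrt\epsilon)$. Also $Pw=O(h)$. The sharp Gårding inequality gives
$$|(Y_0w,w)|+\|P_0w\|^2\le C\sqrt\epsilon\,\|w\|^2+O(h),$$
with $C$ independent of $m$, $s$ and $\epsilon$.

Fix $\epsilon$ small. Then (3.1) gives $\|w\|^2=O(h)$. Since $s<\epsilon$ is arbitrary, $u$ is $O(h^{m+1/2})$ at every point of $Z$. By induction and a partition of unity, $u$ is regular at $z_0$. ∎

## 4. Proof of Theorem A

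### Construction of rays

Work near a boundary point of $W=\operatorname{WF}(u)$ outside $\operatorname{WF}(Du)$. Let $Z$ be the part of $z(W)$ in a small closed ball around it; this set is compact. The curves below stay in a smaller ball.

Let $\mathcal B$ be the closed set of glancing and edge points of $W$. By Lemma 2, the reflected Hamilton flow is a continuous local flow on $W\setminus\mathcal B$. We construct rays forward in time; the backward case is the same.

*Step 1: one step from a point of $\mathcal B$.* Let $\rho\in\mathcal B$, and let $\mathcal V_\varepsilon$ be the closed $\varepsilon$-neighbourhood of $\mathcal V(\rho)$. We claim that for all small $\tau_0>0$,
$$Z\cap(z(\rho)+\tau_0\mathcal V_\varepsilon)\neq\emptyset. \tag{4.1}$$

The argument comes from viability theory; compare [CL]. For $0<\delta<1$ maximize
$$\delta\tau-|z'-z(\rho)-\tau V|^2\qquad\text{over }z'\in Z,\ \tau\in[0,\tau_0],\ V\in\mathcal V_\varepsilon.$$
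The maximum is nonnegative. So at a maximizer the vector $n=z'-z(\rho)-\tau V$ satisfies $|n|^2\le\delta\tau_0$.

Write $z'=z(\rho')$ with $\rho'\in W$. For small $\tau_0$, upper semicontinuity gives $\mathcal V(\rho')\subset\mathcal V_\varepsilon$. Proposition 3 gives $V'\in\mathcal V(\rho')$ with $n\cdot V'=0$.

If $\tau<\tau_0$, replace $\tau V$ by $\tau V+sV'\in(\tau+s)\mathcal V_\varepsilon$. This increases the function by $\delta s-s^2|V'|^2$, which is positive for small $s$. Hence $\tau=\tau_0$. Letting $\delta\to0$ proves (4.1).

*Step 2: approximate rays.* Fix $\varepsilon$. Cover the relevant compact part of $\mathcal B$ by finitely many sets $\{|z-z(\rho_i)|<\varepsilon\tau_i\}$. Here $\tau_i\le\varepsilon$ is a time for which (4.1) holds at $\rho_i\in\mathcal B$, and we let $\rho_i'\in W$ be a point that it provides.

Starting from a point of $W$, repeat the following move.

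* If the current point lies in the $i$-th set, move $z$ linearly to $z(\rho_i')$ in time $\tau_i$. The velocity is within $2\varepsilon$ of $\mathcal V(\rho_i)$.
* If it lies in none of the sets, follow the reflected flow. By compactness this is possible for a fixed positive time depending on $\varepsilon$.

This gives curves $z_\varepsilon$ with uniformly bounded speed, on an interval independent of $\varepsilon$. A subsequence converges uniformly to a curve $z(t)$ in $Z$.

*Step 3: the limit.* The linear pieces lie within $O(\varepsilon)$ of $z(\mathcal B)$. So if $z(t_0)\notin z(\mathcal B)$, the $z_\varepsilon$ are projections of flow lines in $W$ near $t_0$, and so is the limit. Its lift to $W$ is unique, because $\dot x$ determines the sign of $\xi$.

If $z(t_0)=z(\rho)$ with $\rho\in\mathcal B$, then the velocities of $z_\varepsilon$ are arbitrarily close to the convex set $\mathcal V(\rho)$ once $|t-t_0|$ and $\varepsilon$ are small. This gives condition 2 in the definition of a ray. Since $Vt=1$ on $\mathcal V$, the parameter is $t$.

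*Step 4: continuation.* The existence time just obtained is locally uniform, and concatenations of rays are rays. At each stage extend the ray by time $1$, or by at least half the possible time.

Suppose the total time is finite. The base curve is causal, so it converges by global hyperbolicity. By homogeneity, the logarithmic derivative of the fibre variable is bounded. So the ray converges to a point of $W$. By local uniformity of the existence time, this point lies in $\operatorname{WF}(Du)$. This proves Theorem A(2).

### Sharpness

**Lemma 4.** *If $q=1$ near a point of $\mathcal C$, then $\|\operatorname{Op}(q)\iota\|\ge ch^{3/8}$ for small $h$.*

*Proof.* Interior points are dense in $\mathcal N$, so it suffices to treat interior and edge points. At an edge point $(y_0,\eta_0)$ take $0\neq v\in K_{(y_0,\eta_0)}$ and a bump function $\beta$, and put
$$\varphi_h=\beta\big(h^{-1/2}(x,y-y_0)\big)\,e^{(iy\cdot\eta_0-\kappa x)/h}\,v .$$
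At an interior point $\zeta_0$ use the corresponding plane wave, with $v\in\ker\gamma(\zeta_0)$.

Let $t_0$ be the time of the base point and $m_h=\|\varphi_h\|_{t_0}$. Then $\varphi_h$ satisfies the boundary condition, $\|\varphi_h\|_t\le Cm_h$, and $\|D\varphi_h\|_t\le Ch^{-1/2}m_h$.

Let $\psi_h\in\mathcal H$ have the same data at $t_0$. Green's formula gives
$$(\psi_h,\varphi_h)_t=m_h^2(1+O(h^{1/4}))\qquad\text{for }|t-t_0|\le h^{3/4}.$$
Multiply $\varphi_h$ by a nonnegative bump function of $(t-t_0)/h^{3/4}$ to obtain $f_h$. Then $\|f_h\|\le Ch^{3/8}m_h$ and $|(\psi_h,f_h)|\ge ch^{3/4}m_h^2$. All cutoffs vary on scales at least $h^{3/4}$, so $f_h$ is microlocalized in $\{q=1\}$ modulo $O(h^\infty)$. The bound follows. ∎

By the Banach–Steinhaus theorem, for each such $q$ the set of $\psi\in\mathcal H$ with $\operatorname{Op}(q)\psi=O(h)$ is meagre. Taking a countable family of symbols with arbitrarily small supports proves Theorem A(3). ∎

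## 5. Diffraction: proof of Theorem B

**Proposition 5.** *Let $Du$ be smooth, $u|_{\partial M}\in L$, and let $L$ be Lorentz invariant near the base point of a diffractive point $\rho_0$. If $\rho_0\in\operatorname{WF}(u)$, then near $\rho_0$ both halves of the null bicharacteristic through $\rho_0$ lie in $\operatorname{WF}(u)$.*

This implies Theorem B. Its first assertion is Lemma 1. For the second, repeat §4 with $\mathcal B$ replaced by the closed set of glancing points of $W$ where $\partial_xr\le0$. The reflected flow extends continuously across diffractive points [H, §24.3], and it preserves $W$ by Proposition 5. The rays obtained are Melrose–Sjöstrand rays.

The commutator argument for the Dirichlet problem [H, §24.4] relies on the sign of a boundary term, and that sign is not available here. Instead we show that a thin boundary layer carries little mass, with a gain of a power of $h$.

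### 5.1. Non-concentration at the boundary

Let $z_0$ be a diffractive point near which $L$ is Lorentz invariant. Modify $r$ away from $z_0$, once and for all, so that it is bounded with all derivatives and $\partial_xr\ge2c>0$ for $0\le x\le x_0$. Likewise cut off $a$ away from $z_0$. Put
$$R=\operatorname{Op}(r),\qquad\mathcal P=(hD_x)^2-R,\qquad\ell=h^{1/100}.$$
In this section $w'=\partial_xw$, and $|w|$ is the norm in $L^2_y$. We write $\|w\|$ for the norm over $x>0$ and $\|w\|_\ell$ for the norm over $0<x<2\ell$.

Suppose $u$ is $O(h^s)$ at $z_0$. Put $v=h^{-s}\operatorname{Op}(\beta)u$, where $\beta(z)$ has small support and equals $1$ near $z_0$. Equation (2.1) and its $x$-derivatives give
$$\|(hD_x)^jv\|=O(1),\qquad\mathcal Pv=O(h),\qquad Rv=\operatorname{Op}(a)hD_xv+O(h). \tag{5.1}$$
Microlocally where $\beta=1$ we have more precisely $\mathcal Pv=h\operatorname{Op}(b_1)v+O(h^2)$, for a fixed matrix symbol $b_1$.

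Lorentz invariance gives $AL\subset L$, hence $aL\subset L^\perp$, at $x=0$. Let $\Pi$ be the orthogonal projection onto $L$. The trace inequality and (2.1) give
$$v(0)\in L,\qquad|v(0)|=O(h^{-1/2}),\qquad|\Pi hv'(0)|=O(h^{1/2}). \tag{5.2}$$

**Lemma 6.** *There is $\sigma\in(0,1/100)$, independent of $s$ and $\beta$, such that*
$$\|v\|_\ell+\|hv'\|_\ell+h^{1/2}|v(0)|=O(h^\sigma).$$

*Proof.* The constants $C_0,C_1,C_2$ below do not depend on $s$ or $\beta$.

*Step 1: localized pieces.* Let $\ell\le\mu\le1$. Let $k(z)$ be a real scalar symbol with $\partial^\alpha k=O(\mu^{-|\alpha|})$, and put $w=\operatorname{Op}(k)v$. By (5.1) and (5.2),
$$\mathcal Pw=O(h\mu^{-2}),\qquad (hw'(0),w(0))=O(\mu^{-1}).$$
Integration by parts gives $\|hw'\|^2=(Rw,w)+O(h\mu^{-2})$. If $k$ is supported in $\{r\le2\mu\}$, the sharp Gårding inequality therefore gives
$$\|hw'\|^2\le2\mu\|w\|^2+O(h\mu^{-2}). \tag{5.3}$$

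*Step 2: a Morawetz estimate.* The function $E(x)=|hw'|^2+(Rw,w)$ satisfies
$$E'=(R'w,w)-2\operatorname{Re}(\mathcal Pw,w'),\qquad E=2|hw'|^2-\tfrac{h^2}2(|w|^2)''-\operatorname{Re}(\mathcal Pw,w).$$
Let $F=1-e^{-x/\lambda}$. Since $F(0)=0$, we have $\int_0^\infty(FE'+F'E)\,dx=0$. Integrate the term $(|w|^2)''$ by parts once, and use
$$\tfrac{h^2}2\big|F''(|w|^2)'\big|\le F'|hw'|^2+\tfrac{h^2}{4\lambda^3}|w|^2 .$$
The boundary term is $h\lambda^{-1}\operatorname{Re}(hw'(0),w(0))$. We obtain
$$c\int F|w|^2+\int F'|hw'|^2\le\frac{h^2}{4\lambda^3}\|w\|^2+\frac2h\|\mathcal Pw\|\,\|hw'\|+O\Big(\frac h{\lambda\mu^2}\Big). \tag{5.4}$$

First take $w=v$, $\mu=1$ and $\lambda=\ell$. This gives
$$\|hv'\|_\ell^2=O(\ell). \tag{5.5}$$

Next take $\lambda=N\lambda_0$, where $\lambda_0=h^{2/3}$ and $N\ge2$. We have the elementary inequality
$$\int_0^{\lambda_0}|w|^2\le2\int_{\lambda_0}^{2\lambda_0}|w|^2+\frac2{\lambda_0}\int_0^{2\lambda_0}|hw'|^2.$$
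It shows that the left side of (5.4) is at least $c'N^{-1}\|w\|^2$, with $c'$ independent of $N$. The first term on the right is $\frac14N^{-3}\|w\|^2$. Fixing $N$ large, we get
$$\|w\|^2\le C_0h^{-1}\|\mathcal Pw\|\,\|hw'\|+O(h^{1/3}\mu^{-2}). \tag{5.6}$$

*Step 3: hole filling.* We use Widman's iteration device. Fix a smooth nonincreasing $\theta$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put
$$\Theta_\mu=\operatorname{Op}(\theta(r/\mu)),\quad w=\Theta_\mu v,\quad w_1=\operatorname{Op}\big(\theta'(r/\mu)\,\partial_xr\big)v,\quad m(\mu)=\|w\|^2 .$$
Since $\{r,\theta(r/\mu)\}=0$, we have $[R,\Theta_\mu]=O(h^2\mu^{-4})$. Hence
$$\mathcal Pw=-2h\mu^{-1}\,hw_1'+O(h).$$
Apply (5.3) to both $w$ and $w_1$, and insert the results in (5.6). The powers of $\mu$ cancel in the main term, leaving
$$\|w\|^2\le C_1\|w_1\|\,\|w\|+O(\mu^{1/2}).$$

Now $\theta'(r/\mu)^2$ is bounded by a fixed multiple of $\theta(r/2\mu)^2-\theta(2r/\mu)^2$. Also $\theta(2r/\mu)\le\theta(r/\mu)$. By the sharp Gårding inequality,
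$$m(\mu/2)\le C_2\big(m(2\mu)-m(\mu/2)\big)+O(\mu^{1/2}).$$
Thus $m(\mu/2)\le\frac{C_2}{1+C_2}m(2\mu)+O(\mu^{1/2})$, uniformly for $\ell\le\mu\le1$. Iteration gives $m(\mu)=O(\mu^{\delta})$ in this range, with $\delta\in(0,\frac12)$ depending only on $C_2$.

*Step 4: conclusion.* Write $1-\theta(r/\mu)=\mu^{-1}kr$, with $k$ in the symbol class of Step 1. By (5.1) and (5.5),
$$\|(1-\Theta_\mu)v\|_\ell\le C\mu^{-1}\|hv'\|_\ell+O(h\mu^{-3})=O(\mu^{-1}\ell^{1/2}).$$
Taking $\mu=\ell^{1/4}$ gives $\|v\|_\ell=O(\ell^{\delta/8})$. Finally,
$$h|v(0)|^2\le h\ell^{-1}\|v\|_\ell^2+2\|v\|_\ell\|hv'\|_\ell .\qquad∎$$

### 5.2. A gain of regularity

**Lemma 7.** *Suppose in addition that, near $z_0$, $u$ is regular at all hyperbolic points and at all interior null covectors with $\xi<0$. Then $u$ is $O(h^{s+\sigma/2})$ at $z_0$. The same holds with $\xi>0$ in place of $\xi<0$.*

*Proof.* Let $\chi$ and $\omega$ be as in §3. Choose a cutoff $\chi_1(\xi)$ equal to $1$ for $\xi\ge-\epsilon$ and to $0$ for $\xi\le-2\epsilon$. Put
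$$q=\chi(\epsilon-\xi-\omega)\chi_1(\xi),\qquad q_0=q|_{\xi=0}.$$
These symbols are supported in $\{\omega\le3\epsilon\}$. Take $\epsilon$ so small that $\beta=1$ near this set. On $\operatorname{supp}q$ we have $H_p(\xi+\omega)=\partial_xr+O(\sqrt\epsilon)\ge c$. Therefore
$$-H_pq\ge c(3\epsilon)^{-2}q\quad\text{and}\quad\xi(q_0-q)\ge0\qquad\text{for }\xi\ge-\epsilon. \tag{5.7}$$

*Step 1: the flux through the layer.* Put $j(x)=\operatorname{Re}(\operatorname{Op}(q_0)hD_xv,v)_{L^2_y}$. By (5.2) and Lemma 6, $j(0)=O(h^\sigma)$. Differentiating, and using $[R,\operatorname{Op}(q_0)]=O(h)$, gives
$$|j'|\le C|v|\,\big(|v|+|hv'|+h^{-1}|\mathcal Pv|\big).$$
Lemma 6 now gives $j(x)=O(h^\sigma)$, uniformly for $0\le x\le2\ell$.

*Step 2: an interior commutator.* Put $\phi(x)=1-\theta(x/\ell)$ and $\tilde v=\phi(4x)v$, extended by zero to $x<0$. Then $\|\langle hD_x\rangle^2\tilde v\|=O(1)$ and $\mathcal P\tilde v=O(h/\ell)$. For a full symbol $k$, write $\mathsf m(k)=(\operatorname{Op}(k)\tilde v,\tilde v)$.

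Commuting $\mathcal P$ with $\operatorname{Op}(\phi q)$ gives
$$\mathsf m\big(\phi H_pq+2\xi\phi'q-\phi q\,b_2\big)=O(h\ell^{-4}),$$
where $b_2$ is a fixed Hermitian symbol coming from $b_1$. By Step 1,
$$\mathsf m(2\xi\phi'q_0)=2\int\phi'j\,dx=O(h^\sigma).$$
Hence
$$\mathsf m(k_1)=O(h^\sigma),\qquad k_1:=\phi(-H_pq+qb_2)+2\xi\phi'(q_0-q).$$

*Step 3: positivity.* For small $\epsilon$, (5.7) gives $k_1\ge\phi q$ where $\xi\ge-\epsilon$.

The compact set $\{p=0,\ \xi\le-\epsilon,\ x\ge0,\ \omega\le3\epsilon\}$ represents regular points. So there are finitely many real, $h$-independent symbols $e_i$, full or tangential, with $\operatorname{Op}(e_i)\tilde v=O(h^\infty)$ and $\sum e_i^2>0$ on this set. It follows that
$$k_1+C\ell^{-1}\Big(p^2+\sum e_i^2\Big)\ge\phi q$$
everywhere. Since $\mathsf m(p^2+\sum e_i^2)=O(h)$, the sharp Gårding inequality gives $\mathsf m(\phi q)\le Ch^\sigma$.

Finally, $q>0$ at $(z_0,\xi=0)$. So every real tangential symbol $k$ supported close enough to $z_0$ satisfies $\phi k^2\le C(\phi q+p^2)$. Thus $\operatorname{Op}(k)v=O(h^{\sigma/2})$ on $x\ge2\ell$. Lemma 6 covers $x\le2\ell$.

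For the second assertion replace $\xi$ by $-\xi$ in the definition of $q$. Both expressions in (5.7) change sign, and the argument applies to $-k_1$. ∎

### 5.3. Proof of Proposition 5

Suppose the half-bicharacteristic with $\xi<0$ is regular; the other case is symmetric. Recall that $H_px=2\xi$ and $H_p\xi=\partial_xr>0$.

Every nearby null covector with $\xi\le0$ flows under $-H_p$, inside $x>0$, into a regular neighbourhood of a point of that half. By Lemma 2, all nearby hyperbolic points are regular, and so are all nearby interior null covectors with $\xi\le0$. Nearby elliptic points are regular by Lemma 1 and Theorem A(1).

Lemma 7 now applies repeatedly at each nearby glancing point. Since $\sigma$ does not depend on $s$, $u$ is $O(h^s)$ there for every $s$.

A nearby interior null covector with $\xi>0$ flows under $-H_p$, in a short time, to $\{x=0\}$ or $\{\xi=0\}$. By Lemma 2(b), $u$ is $O(h^s)$ for every $s$ at that covector too.

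By Lemma 2(a), $u$ is $O(h^s)$ for every $s$ at every point of one fixed neighbourhood of $z(\rho_0)$. A partition of unity shows that $\rho_0\notin\operatorname{WF}(u)$. ∎

## 6. Proof of Theorem C

We first reduce the condition on $\Lambda^\pm$ to a condition on individual solutions, in the spirit of the one-particle formulation in [CS].

**Lemma 8.** (a) *If $(\rho,\rho)\notin\operatorname{WF}'(\Lambda^\pm)$, then $\rho\notin\operatorname{WF}(c^\pm\psi)$ for all $\psi\in\mathcal H$.*

(b) *If $\mathcal C^\pm$ is a splitting and $\operatorname{WF}(c^\pm\psi)\subset\mathcal C^\pm$ for all $\psi\in\mathcal H$, then (1.1) holds.*

*Proof.* Write $Q_h=\operatorname{Op}_h(q)$ and $Q'_{h'}=\operatorname{Op}_{h'}(q')$, with symbols supported near $\rho$ and $\rho'$. Part (a) follows from $\|Q_h\iota c^\pm\|^2\le\|Q_h\Lambda^\pm Q_h^*\|$.

For (b) we first show that if $(\rho,\rho')\notin\mathcal R$, then
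$$\|Q_hGQ'^*_{h'}\|=O(h^\infty)\quad\text{uniformly in }h'. \tag{6.1}$$
Choose conic neighbourhoods $\Omega\ni\rho$ and $\Omega'\ni\rho'$ with $(\Omega\times\Omega')\cap\mathcal R=\emptyset$.

Let $\mathcal F$ be the Fréchet space of $f\in L^2$ that are supported in a small fixed compact neighbourhood of the base point of $\rho'$, and whose Fourier transform decays rapidly in $L^2$ outside a small fixed cone around $\rho'$. If $\rho'$ is a boundary point, we use the tangential Fourier transform. The maps $Q'^*_{h'}:L^2\to\mathcal F$ are uniformly bounded.

Let $f\in\mathcal F$. By Theorem A(2), each singularity of $G_+f$ at a time slightly after that neighbourhood is joined to $\operatorname{WF}(f)$ by a short ray. So it lies in $\Omega'$. At that time $G_+f=Gf$. Theorem A, or Theorem B in the Lorentz-invariant case, then shows that $Gf$ is regular on $\Omega$. Lemma 2(a) and the Banach–Steinhaus theorem on $\mathcal F$ give (6.1).

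In the same way, the hypothesis of (b) gives $\|Q_h\iota c^\pm\|=O(h^\infty)$ when $\rho\notin\mathcal C^\pm$.

Now let $(\rho,\rho')\notin\mathcal R\cap(\mathcal C^+\times\mathcal C^+)$. If $\rho\notin\mathcal C^+$, then $Q_h\Lambda^+Q'^*_{h'}=O(h^\infty)$ uniformly in $h'$. If $\rho\in\mathcal C^+$, then $(\rho,\rho')\notin\mathcal R$, because a ray stays in one of the sets $\mathcal C^\pm$. The same bound then follows from $\Lambda^+=G-\Lambda^-$ and (6.1).

By symmetry, this operator is also $O(h'^\infty)$ uniformly in $h$. The geometric mean of the two bounds gives the claim. The proof for $\Lambda^-$ is the same. ∎

**Necessity.** Suppose $\operatorname{WF}'(\Lambda^\pm)\subset\Gamma^\pm\times\Gamma^\pm$. By Theorem A(3) there is $\psi\in\mathcal H$ with $\operatorname{WF}(\psi)=\mathcal C$. Since $\psi=c^+\psi+c^-\psi$, Lemma 8(a) gives $\mathcal C\subset\Gamma^+\cup\Gamma^-$. So the sets $\mathcal C\cap\Gamma^\pm$ form a splitting. If $\Gamma^\pm=\mathcal N^\pm$, then $\mathcal E=\emptyset$, and $L$ is Lorentz invariant by Lemma 1.

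**Construction.** Let $\mathcal C^\pm$ be a splitting; if $L$ is Lorentz invariant it is $\mathcal N^\pm$. We average a microlocal partition over a time slab. A related time averaging appears in [FL].

Choose a real $\varrho\in C_c^\infty(\mathbb R)$ with $\int\varrho^2=1$. Choose a locally finite family of real cutoffs $\chi_j$, supported in small charts, with $\sum\chi_j^2=\varrho(t)^2$. In each chart use a trivialization that is unitary for $L^2(M)$.

The sets $\mathcal C^\pm$ are disjoint, and they are compact modulo dilations over compact sets. So, if the charts are small enough, there are order-zero Fourier multipliers $0\le M_j\le1$ whose symbols equal $1$ conically near $\mathcal C^+$ and $0$ conically near $\mathcal C^-$, at large frequency and over $\operatorname{supp}\chi_j$. In boundary charts $M_j$ acts only in $y$. Put
$$T^+=\sum_j\chi_jM_j\chi_j,\qquad T^-=\sum_j\chi_j(1-M_j)\chi_j,\qquad b^\pm=\iota^*T^\pm\iota .$$
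Then $T^\pm\ge0$ and $T^++T^-=\varrho^2$. Hence $b^\pm\ge0$, and conservation of the norm gives $b^++b^-=1$ exactly.

For $\psi\in\mathcal H$, the section $f=T^\pm\psi$ is regular on $\mathcal C^\mp$. Since $G_+f$ vanishes in the past, Theorem A(2) shows that it is regular on $\mathcal C^\mp$. In the future it equals $Gf=b^\pm\psi$. A second application of Theorem A gives
$$\operatorname{WF}(b^\pm\psi)\subset\mathcal C^\pm .$$

Now let $c^+=\mathbf 1_{[1/2,1]}(b^+)$ and $c^-=1-c^+$. These are projections, so they define a pure quasifree state. By the spectral theorem, $\operatorname{ran}c^\pm\subset\operatorname{ran}b^\pm$. Lemma 8(b) gives (1.1).

**Equality in (1.1).** Without infinite-order contact, there is exactly one complete Melrose–Sjöstrand ray through each point of $\mathcal N$; see [MS] or [H, §24.3]. Suppose $\rho,\rho'\in\mathcal N^+$ lie on one such ray, but $(\rho,\rho')\notin\operatorname{WF}'(\Lambda^+)$.

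Take $q'=1$ near $\rho'$, with small support, and put $h_k=2^{-k}$. For every $(f_k)\in\ell^1(L^2)$, the solution $\sum_k\Lambda^+Q'^*_{h_k}f_k$ is regular at $\rho$. By Theorem B and uniqueness of the ray, it is regular at $\rho'$.

Baire's theorem, applied to a countable neighbourhood basis of $\rho'$, now gives a symbol $q''$ equal to $1$ near $\rho'$ with
$$\|\operatorname{Op}_{h}(q'')\Lambda^+Q'^*_{h_k}\|\le Ch\qquad\text{for all }h,k.$$
Shrink $\operatorname{supp}q''$, take $h=h_k$, and recall that $\Lambda^-$ is negligible near $\rho'$. We obtain $\|\operatorname{Op}_{h_k}(q'')\iota\|^2=O(h_k)$, which contradicts Lemma 4.

Since $\operatorname{WF}'(\Lambda^+)$ is closed and conic in each variable, equality follows. The same argument applies to $\Lambda^-$. ∎

## 7. Proof of Theorem D

Take the ball of radius $1$. Then $r=\tau^2-(1+x)^{-2}|\eta'|^2$, where $\tau$ is dual to $t$ and $\eta'$ is a covector on the unit sphere. So every glancing point is diffractive.

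Choose a smooth function $\vartheta(t)$ with $\vartheta=0$ for $t\le-1$, $\vartheta=\pi$ for $t\ge1$, and $0<\vartheta<\pi$ in between. With $e=dt$ and $J=\gamma(dt)\gamma(\nu)$, put
$$L=e^{-i\vartheta(t)J/2}\ker(\gamma(\nu)-i).$$
This condition is self-adjoint, because $e^{-i\vartheta J/2}$ is unitary and commutes with $J$. Since $J$ anticommutes with $\gamma(\nu)$, it equals $\ker(\gamma(\nu)+i)$ for $t\geq1$.

In the notation of Lemma 1, $L$ is the graph of $e^{i\vartheta}T_0$ with $T_0^2=1$. By (2.2), there are no edge points for $|t|\ge1$. For $|t|<1$ there are edge points over every boundary point, and all of them satisfy
$$\tau=|\eta'|\cos\vartheta(t). \tag{7.1}$$

Let $c^\pm$ be the covariances of any state. Choose an edge point $\rho$ at $t=0$ and, by Theorem A(3), a solution $\psi\in\mathcal H$ singular at $\rho$. One of the solutions $c^\pm\psi$ is singular at $\rho$; call it $\varphi$.

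By Theorem A(2), $\operatorname{WF}(\varphi)$ contains a complete ray through $\rho$. By continuity and (7.1), this ray stays in $\mathcal E$ for $|t|<1$. It reaches $\mathcal N^+$ at $t=-1$ and $\mathcal N^-$ at $t=1$. Hence it lies in $\mathcal N^+$ at $t=-2$ and in $\mathcal N^-$ at $t=2$.

Near these two times the boundary condition is an MIT condition, and the points of the ray are interior, hyperbolic or diffractive. By Lemma 2(c) and Proposition 5, $\operatorname{WF}(\varphi)$ therefore contains *interior* points of both $\mathcal N^+$ and $\mathcal N^-$.

Suppose the state were Hadamard in the interior. Then $Q_h\Lambda^\pm Q_h^*=O(h^\infty)$ near every interior covector outside $\mathcal N^\pm$. The proof of Lemma 8(a) would confine the interior wavefront set of $c^\pm\psi$ to $\mathcal N^\pm$. This is a contradiction. ∎
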